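\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\C}{\mathcal C}
\newcommand{\HGM}{\mathcal H}
\newcommand{\mot}{\mathfrak h}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Qur}{\Q_p^{\mathrm{ur}}}

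\begin{document}

\title[Modularity of HGM]{A short proof of modularity for the hypergeometric
motives of the generalized Fermat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{GP} Golfieri Madriaga and Pacetti attach rank two hypergeometric
motives to the solutions of $Ax^q+By^p+Cz^r=0$, and prove them modular under
conditions on the solution and on the exponents. We give one short proof which
covers all their cases and needs none of their conditions. As in recent work of
Mocanu, Pacetti and Villagra Torcomian, an auxiliary prime is added to the
denominators. The new point is to add it to both parameters, in a ratio that we
are free to choose, and to read off wild inertia from a single change of
variables in Euler's curve.
\end{abstract}

\maketitle

\section{Introduction}

Since Wiles settled Fermat's last theorem, much effort has gone into extending
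his argument to the \emph{generalized Fermat equation}
\begin{equation}\label{eq:GFE}
Ax^q+By^p+Cz^r=0,
\end{equation}
where $A,B,C$ are fixed non-zero integers and the exponents are prime.

\vspace{3pt}
\noindent{\bf The modular method.}
One attaches to a putative solution a two-dimensional Galois representation with
little residual ramification, proves that it is modular, lowers its level, and
rules out the finitely many newforms that remain. Darmon \cite{Darmon} described
the representations required for general exponents. Golfieri Madriaga and
Pacetti \cite{GP} obtain them from the hypergeometric motives
$\HGM((a,-a),(c,-c)|t)$, a solution $(\alpha,\beta,\gamma)$ of \eqref{eq:GFE}
with $\alpha\beta\gamma\ne0$ corresponding to $t=-A\alpha^q/(C\gamma^r)$. Their
central result \cite[\S\S5--6]{GP} is the modularity of the following motives,
each under the hypothesis in the last column. (The motives with a minus sign
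carry an extra quadratic twist, which does not affect modularity.)

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
Exponents & Motive & $(a,c)$ & Hypothesis in \cite{GP}\\
\hline
$(p,p,r)$ & $\mot_2^+$ & $(\frac1r,0)$ & $r\mid\alpha\gamma$\\
 & $\mot_2^-$ & $(\frac1{2r},0)$ & $r\ge5$\\
$(q,p,q)$ & $\mot_{3,s}^+$ & $(\frac1q,\frac sq)$, $s\not\equiv\pm1$ & $q\mid\gamma$\\
 & $\mot_{3,s}^-$ & $(\frac1{2q},\frac sq)$ & $q\ge5$\\
$(q,p,r)$ & $\mot_4^+$ & $(\frac1r,\frac1q)$ & $q\mid\alpha$ and $r\mid\gamma$\\
 & $\mot_4^-$ & $(\frac1{2r},\frac1q)$ & $r\ge5$ and $q\mid\alpha$, or $q\ge5$ and $r\mid\gamma$\\
$(3,p,r)$ & $\mot_4^+$ & $(\frac1r,\frac13)$ & $r\nmid A$ and $r\ge5$\\
 & $\mot_4^-$ & $(\frac1r,\frac16)$ & $r\nmid A$ and $r\ge11$\\
$(2,p,r)$ & $\mot_4^-$ & $(\frac1r,\frac14)$ & $r\nmid A$, and $r\ge11$ or $r=7$, $2\mid\ord_7B$\\
\hline
\end{tabular}
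\end{center}

We prove all of these statements at once, with the last column deleted.

\begin{theorem*}
Let $a,c$ be rational numbers with $a\pm c\notin\Z$. Suppose that one of their
denominators is odd and that the other is not divisible by $8$. Then for every
$t\in\Q\setminus\{0,1\}$ the motive $\HGM((a,-a),(c,-c)|t)$ is modular: up to a
Tate twist, its Galois representations come from a Hilbert newform of parallel
weight $2$ over its field of definition.
\end{theorem*}

The results of \cite{GP} on conductors and on the elimination of newforms
concern other steps of the method, and we do not revisit them.

\vspace{3pt}
\noindent{\bf Earlier proofs.}
Two motives whose parameters differ by fractions with $\ell$-power denominators
are congruent modulo $\ell$. Darmon \cite{Darmon2} proposed to remove the primes
from the denominators one at a time, until an elliptic curve is reached. The
residual representations met on the way can be reducible, so his result rests on
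a conjectural lifting theorem. In \cite{GP} this route is followed case by case,
using the Skinner--Wiles theorem for the reducible steps and the isogeny theorems
of Mazur and Kenku for the others. Tripathi \cite{T1,T2} treats further motives
with $c=0$, under conditions on $t$.

The closest work is that of Mocanu, Pacetti and Villagra Torcomian \cite{MPV}.
They first add $1/p^k$ to $c$, where $p$ is an auxiliary prime which then plays
the role of a good dihedral prime of Khare and Wintenberger \cite{KW}. This
strategy, the choice of $k$ that forces wild ramification, and the $2$-adic
condition in the Main Theorem all appear first in \cite{MPV}. They compute the
local type at $p$ for a family of hyperelliptic curves of level $p^k$ by means of
cluster pictures, and deduce from it the type for general parameters.
Irreducibility then depends on the field $\Q(\sqrt{1-t})$. Accordingly their
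Theorem~A has three cases, omits six values of $t$, and in general asks that
$1-t$ or $-t$ be a non-square in a cyclotomic field. Their Theorem~C, which needs
a further variant of the argument, gives at least one of the two motives for the
exponents $(q,p,q)$, and has finitely many exceptions when coefficients are
allowed.

\vspace{3pt}
\noindent{\bf The present proof.}
From now on $p$ denotes the auxiliary prime; the exponents of \eqref{eq:GFE} play
no further role. We join $P=(a,c)$ to the parameter $P_0$ of an elliptic curve
by the congruences
\begin{equation}\label{eq:chain}
P_0\ \overset{p}{\longleftrightarrow}\ P_0+Q\
\overset{\ell_1}{\longleftrightarrow}\ P_1+Q\
\overset{\ell_2}{\longleftrightarrow}\ \cdots\
\overset{\ell_h}{\longleftrightarrow}\ P+Q\
\overset{p}{\longleftrightarrow}\ P,
\qquad Q=\Bigl(\frac{e+1}{p^k},\frac{e-1}{p^k}\Bigr).
\end{equation}
The inner motives come from curves $y^M=\Phi(x)$. Near a critical point of $\Phi$
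modulo $p$, one substitution reduces such a curve to an Artin--Schreier curve,
and shows that wild inertia acts through a Kummer character. This is the device
used by Coleman and McCallum \cite{CM} for Fermat curves (see also \cite{LM}). It
applies directly to every parameter and every $\ell\neq p$, so we need no
hyperelliptic models, cluster pictures or compatibility of local types. Moreover
the two critical points move with the integer $e$. We choose $e$ so that
Frobenius exchanges them, and irreducibility follows for every $t$.

Section~\ref{sec:HGM} constructs the representations and their congruences, and
Section~\ref{sec:rational} provides the elliptic curves from which we start.
Section~\ref{sec:wild} contains the local computation. Section~\ref{sec:mod}
proves the Main Theorem when no denominator is divisible by $4$, and
Section~\ref{sec:special} adds the starting point needed for the remaining case.

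\section{A short guide to the motives}\label{sec:HGM}

The facts in this section are known (see \cite{GPV}); we include their short
proofs. Fix $t\in\Q\setminus\{0,1\}$ and embeddings of $\Qbar$ in $\mathbb C$ and
in every $\Qbar_\ell$. Write $\Gal_K$ for the absolute Galois group of a field
$K$, and put $F_N=\Q(\zeta_N)$ and $K_N=\Q(\zeta_N)^+$. Representations have
coefficients in $\Qbar_\ell$ or $\overline{\F}_\ell$, and a bar denotes the
semisimplified reduction.

\subsection{Euler's curve}
Consider the functions
\[
u=\frac{x(1-tx)}{1-x},\qquad v=\frac{1-tx}{tx(1-x)}.
\]
They satisfy
\begin{equation}\label{eq:uv}
\frac{(u+1)^2}{u}=t\,\frac{(v+1)^2}{v},\qquad tx=\frac{u+1}{v+1},
\end{equation}
and the substitution $x\mapsto1/(tx)$ inverts both of them.

\begin{definition}
A \emph{parameter} is a pair $P=(a,c)\in(\Q/\Z)^2$ with at least one entry of odd
order. It is \emph{generic} if $a\pm c\ne0$. If $P$ is generic of order $N$,
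\emph{Euler's curve} is the smooth projective curve over $\Q$ given by
\[
\C_P:\ y^N=u^{Na}v^{Nc}
=t^{-Nc}\,x^{N(a-c)}\Bigl(\frac{1-tx}{1-x}\Bigr)^{N(a+c)}.
\]
The group $\mu_N$ acts on it by scaling $y$. We let $V_P=V_{P,\ell}$ be the
eigenspace of the tautological character of $\mu_N$ in
$H^1(\C_{P,\Qbar},\Qbar_\ell(1))$. It is a representation of $\Gal_{F_N}$.
\end{definition}

Since one entry of $P$ has odd order, the integers $N$, $N(a-c)$, $N(a+c)$ have
no common factor, and $\C_P$ is geometrically irreducible. The substitution
$x\mapsto1/x$ identifies
\begin{equation}\label{eq:swap}
\C_{(a,c)}\text{ at }t\qquad\text{with}\qquad\C_{(c,a)}\text{ at }1/t.
\end{equation}

Up to the Tate twist, $V_P$ is the $H^1_c$ of a Kummer sheaf on
$\mathbb P^1\setminus\{0,1,1/t,\infty\}$. By genericity this sheaf is ramified at
all four points, so $\dim V_P=2$ by the Euler characteristic formula. Let
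$N\mid M$. For almost all primes $\qq$ of $F_M$, with residue field $\F_\qq$, the
Lefschetz trace formula gives
\begin{equation}\label{eq:trace}
\Tr(\Frob_\qq\mid V_P)=-\sum_{x\in\F_\qq\setminus\{0,1,1/t\}}
\chi_a(u(x))\,\chi_c(v(x)),
\end{equation}
where $\chi_a(z)\in\mu_M$ is congruent to $z^{a(\#\F_\qq-1)}$ modulo $\qq$. The
substitution $x\mapsto1/(tx)$ shows that $P$ and $-P$ give the same sum, so sign
conventions do not matter.

\subsection{Field of definition}
The involution $\iota(x,y)=(1/(tx),1/y)$ of $\C_P$ is defined over $\Q$, and
conjugation by it inverts $\mu_N$. So does conjugation by any element of
$\Gal_{K_N}\setminus\Gal_{F_N}$. We therefore get a representation $\rho_P$ of
$\Gal_{K_N}$ on $V_P$ by letting $\sigma$ act as $\sigma$ if it fixes $F_N$, and
as $\sigma\iota$ otherwise.

\begin{lemma}\label{lem:basic}
The Frobenius traces of $\rho_P$ at good primes are independent of $\ell$, and
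its determinant is the cyclotomic character. It is potentially semistable above
$\ell$, with Hodge--Tate weights $\{0,1\}$ at every embedding. It is irreducible
over every totally real number field containing $K_N$.
\end{lemma}

\begin{proof}
By construction $\rho_P$ is an eigenspace in the Tate module of the Jacobian of a
twist of $\C_P$, on which $\mu_N$ acts by automorphisms defined over $K_N$. This
gives independence of $\ell$ and potential semistability, with weights in
$\{0,1\}$. The Weil pairing puts $V_P$ in duality with $\iota V_P$. Hence
$\langle z,\iota z'\rangle$ is a non-degenerate alternating form on $V_P$, which
$\rho_P$ multiplies by the cyclotomic character. This gives the determinant, and
shows that both weights occur. Finally, a Hodge--Tate character of a totally real
field is a finite order character times an integral power of the cyclotomic one.
It cannot occur in $\rho_P$, whose Frobenius eigenvalues have odd weight.
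\end{proof}

We say that $P$ is \emph{modular} if $\rho_P$ comes from a Hilbert newform of
parallel weight $2$. This does not depend on $\ell$. We use freely that
modularity is preserved by finite order twists, and that for a solvable extension
$K'/K$ of totally real fields, a representation which is irreducible over $K'$ is
modular over $K$ if and only if it is modular over $K'$ (\cite{Langlands}; see
\cite[\S1]{BGHT}).

\begin{lemma}\label{lem:twist}
Let $F/K$ be a quadratic extension with character $\delta$. Let $\rho,\rho'$ be
two-dimensional representations of $\Gal_K$ in characteristic different from $2$,
with $\rho$ irreducible. If their traces agree on $\Gal_F$, then $\rho'$ is
isomorphic to $\rho$ or to $\rho\otimes\delta$.
\end{lemma}

\begin{proof}
The restrictions to $\Gal_F$ have the same constituents by Brauer--Nesbitt. Hence
so do their inductions $\rho\oplus(\rho\otimes\delta)$ and
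$\rho'\oplus(\rho'\otimes\delta)$.
\end{proof}

\begin{remark}\label{rem:norm}
The motive $\HGM((a,-a),(c,-c)|t)$ is defined in \cite[\S2]{GP} by twisting our
eigenspace by a Jacobi sum character and a sign character, and descending to a
totally real subfield of $F_N$. The Gauss sums involved come in pairs
$g(\chi)g(\chi^{-1})$, and the signs are of the form $\chi(-1)$ with $\chi^N=1$.
So over $F_{2N}$ the motive is a Tate twist of $V_P$. By Lemma~\ref{lem:twist},
any descent agrees over $K_{2N}$ with $\rho_P$, up to a Tate twist and a
quadratic twist. The Main Theorem thus reduces to the modularity of $P=(a,c)$.
\end{remark}

\subsection{Congruences}

\begin{lemma}\label{lem:cong}
Let $P,P'$ be generic parameters of order dividing $M$, such that $P-P'$ has
$\ell$-power order. Then $\overline V_{P,\ell}$ and $\overline V_{P',\ell}$ have
the same trace on $\Gal_{F_M}$.
\end{lemma}

\begin{proof}
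Corresponding terms of \eqref{eq:trace} differ by roots of unity of $\ell$-power
order, which reduce to $1$. Apply Chebotarev's theorem.
\end{proof}

\subsection{Irreducible parameters}
We recall a theorem of Faltings \cite{Faltings}, with its complement modulo
$\ell$ \cite[\S5.4]{Zarhin}.

\begin{theorem}\label{thm:faltings}
Let $J$ be an abelian variety over a number field $F$. For every $\ell$ the
$\Gal_F$-module $T_\ell J\otimes\Q_\ell$ is semisimple, with commutant
$\End_F(J)\otimes\Q_\ell$. For almost all $\ell$ the module $J[\ell]$ is
semisimple, with commutant $\End_F(J)\otimes\F_\ell$.
\end{theorem}

Take for $J$ the Jacobian of $\C_P$ over $F_N$, and let
$\epsilon\in\Z[\zeta_N,1/N][\mu_N]$ be the idempotent which cuts out $V_P$. The
commutant of $V_{P,\ell}$ for every $\ell$, and that of $\overline V_{P,\ell}$
for almost all $\ell$, has the dimension of
$\epsilon(\End_{F_N}(J)\otimes\Qbar)\epsilon$. So if one $V_{P,\ell}$ is
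irreducible over $F_N$, then all of them are, and so are almost all
$\overline V_{P,\ell}$. In this case we call $P$ \emph{irreducible}.

\section{Rational motives}\label{sec:rational}

A \emph{base point} is a generic parameter which is modular and irreducible. Base
points come from elliptic curves. The curves below are classical (compare
\cite[\S3]{GP}), and the maps to them are quotients of the kind studied in
\cite{TTV}.

\begin{lemma}\label{lem:elliptic}
Let $P$ be generic of order $N$, and let $\phi:\C_P\to E$ be a non-constant map
over $\Q$ to an elliptic curve with $\End_{F_N}(E)=\Z$. Suppose that
$\phi^*H^1(E)$ lies in the sum of the eigenspaces of the faithful characters of
$\mu_N$. Then $P$ is a base point.
\end{lemma}

\begin{proof}
In Betti cohomology $\phi^*H^1(E)$ is a rational subspace and the faithful
eigenspaces are Galois conjugate, so it projects non-trivially to each of them.
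The Tate module of $E$ is absolutely irreducible over $F_N$ by
Theorem~\ref{thm:faltings}, hence is isomorphic to $V_P$. Since $E$ is modular
\cite{BCDT}, so is $P$, by base change and Lemma~\ref{lem:twist}.
\end{proof}

\begin{proposition}\label{prop:base}
The parameter $(\frac12,0)$ is a base point, and so is at least one of
$(\frac13,0)$ and $(0,\frac13)$.
\end{proposition}

\begin{proof}
For $N$ prime the condition on eigenspaces is automatic, as $\C_P/\mu_N$ has
genus zero. The curve $y^2=u$ is itself an elliptic curve, and $F_2=\Q$. This
proves the first claim.

For the second, we may assume by \eqref{eq:swap} that $\ord_2t\ge0$. On the curve
$y^3=u$ put $\xi=y/(y+1)^2$ and $\eta=(1-3\xi)(v-1)/(v+1)$. Then
$u/(u+1)^2=\xi^3/(1-3\xi)^2$, and \eqref{eq:uv} gives a map to
\[
E:\ \eta^2=(1-3\xi)^2-4t\xi^3,\qquad j(E)=\frac{27(9-8t)^3}{t^3(1-t)}.
\]
As $j(E)$ is not integral at $2$, the curve $E$ has no complex multiplication.
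\end{proof}

\section{Inertia at an auxiliary wild prime}\label{sec:wild}

We use the following standard consequence of the stable reduction theorem
(\cite{DM}, \cite[Exp.~IX, \S12]{SGA7}). Let $\C/\Q_p$ be a curve of genus at
least $2$, and let $\ell\ne p$. Consider the valuations of $\Qbar_p(\C)$ which
extend that of $\Qbar_p$ and whose residue field is the function field of a
smooth projective curve $Z/\overline{\F}_p$ of positive genus. Then
\begin{equation}\label{eq:stable}
\textstyle\bigoplus_Z H^1(Z,\Qbar_\ell)\quad\text{is a subquotient of}\quad
H^1(\C_{\Qbar_p},\Qbar_\ell),
\end{equation}
compatibly with inertia and with the automorphisms of $\C_{\Qbar_p}$. Indeed,
these $Z$ are normalizations of components of the stable reduction, and the $H^1$
of the stable reduction injects into that of $\C$ and surjects onto that of its
normalization.

\begin{theorem}\label{thm:wild}
Let $N\ge1$, and let $p\equiv1\pmod N$ be an odd prime at which $t$ and $t-1$ are
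units. There is a parameter $Q$ of order $p^k$, for some $k\ge1$, with the
following property. For every parameter $P$ of order dividing $N$, generic or
not, $P+Q$ is generic and $\overline V_{P+Q,\ell}$ is irreducible over $F_{Np^k}$
for all $\ell\ne p$.
\end{theorem}

\begin{proof}
\emph{Step 1: the critical points.} For an integer $e$ put
\[
f=u^{e+1}v^{e-1}=t^{1-e}x^2\Bigl(\frac{1-tx}{1-x}\Bigr)^{2e}.
\]
Then
\[
\frac{f'}{f}=\frac{2g(x)}{x(x-1)(tx-1)},\qquad g(x)=(x-1)(tx-1)+e(1-t)x.
\]
As $e$ varies, $g/t$ runs over all monic quadratics modulo $p$ with constant term
$1/t$. There are $p+1>2$ elements of norm $1/t$ in $\F_{p^2}$, so one of these
quadratics is irreducible. Choose $e$ such that $g$ is irreducible modulo $p$;
this forces $p\nmid e$. We may also require $e$ to be divisible by some prime
$p'\ne p$ at which $t$ and $t-1$ are units.

Let $x_1$ be a root of $g$, and put $w=f(x_1)$. The field $L=\Q_p(x_1)$ is the
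unramified quadratic extension of $\Q_p$, and $x_1$, $x_1-1$, $tx_1-1$ and $w$
are units in it. Its non-trivial automorphism sends $x_1$ to $1/(tx_1)$, hence
$w$ to $1/w$.

The number $w$ is not a root of unity. Indeed, at a place above $p'$ the number
$x_1$ is a unit, while $(x_1-1)(tx_1-1)=e(t-1)x_1$ is not. Since
$(tx_1-1)-t(x_1-1)=t-1$, exactly one of the two factors is a non-unit. So $w$ has
non-zero valuation there.

\smallskip
\emph{Step 2: a Kummer character.} As $\log_pw\neq0$, there is a largest $k\ge1$
such that $w$ is a $p^{k-1}$-th power in the maximal unramified extension $\Qur$.
Choose $\theta$ with $\theta^{p^k}=w$ and $\theta^p\in\Qur$. By maximality of
$k$, the extension $\Qur(\theta)/\Qur$ has degree $p$. It does not contain
$\zeta_p$, so it is not Galois, and it does not lie in the abelian extension
$\Qur(\zeta_{p^k})$. Let $D=\Gal_{\Q_p(\zeta_{p^k})}$, with wild inertia subgroup
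$W$. It follows that
\[
\kappa:W\to\mu_p,\qquad\kappa(\sigma)=\sigma(\theta)/\theta,
\]
has order $p$. As $\Q_p(\zeta_{p^k})/\Q_p$ is totally ramified, some $\tau\in D$
is non-trivial on $L$. It inverts $w$ and fixes $\mu_{p^k}$, so
\begin{equation}\label{eq:tau}
\kappa(\tau\sigma\tau^{-1})=\kappa(\sigma)^{-1}\qquad(\sigma\in W).
\end{equation}

\smallskip
\emph{Step 3: the substitution.} Put $Q=\bigl((e+1)/p^k,(e-1)/p^k\bigr)$. The sum
and the difference of its entries have order $p^k$. So if $P=(a,c)$ has order
$n\mid N$, then $P+Q$ is generic of order $M=np^k$. Its curve, of genus at least
$\varphi(M)\ge2$, is
\[
y^M=\Phi(x),\qquad\Phi=f^n\cdot(u^{na}v^{nc})^{p^k}.
\]
Expand $\Phi(x_1+z)/\Phi(x_1)=1+c_1z+c_2z^2+\cdots$ in $\mathcal O_L[[z]]$. Its
logarithmic derivative is congruent modulo $p^k$ to $n(f'/f)(x_1+z)$, which
vanishes at $z=0$ with unit derivative. Hence $p^k\mid c_1$ and $c_2$ is a unit.

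Let $\lambda=\zeta_p-1$, and choose $\pi$ with $\pi^2=p^{k-1}\lambda^p$. Note
that $\ord_p\pi=\frac12(k+\frac1{p-1})<k$. Let $y_1$ be $\theta$ times an $n$-th
root of the unit $(u^{na}v^{nc})(x_1)$. That root lies in $\Qur$, and
$y_1^M=\Phi(x_1)$. Substitute
\[
x=x_1+\pi S,\qquad y=y_1(1+\lambda T).
\]
Write dots for terms with coefficients of positive valuation. Since
$p/\lambda^{p-1}$ reduces to $-1$, we have
$(1+\lambda T)^p=1+\lambda^p(T^p-T+\cdots)$. Raising this to the power
$np^{k-1}$, the equation of the curve becomes
\[
1+n\pi^2(T^p-T+\cdots)=1+\pi^2(c_2S^2+\cdots).
\]
The left side is a polynomial in $T$, and the right side is a rational function
of $S$ whose denominator reduces to $1$. Subtracting $1$ and dividing by $\pi^2$,
we obtain an integral model of an open subset of the curve, whose special fibre
is the smooth irreducible curve
\[
n(T^p-T)=\overline c_2S^2.
\]
Let $Z$ be its smooth completion, of genus $(p-1)/2$, and let $\nu$ be the
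corresponding valuation. It is the unique extension of the Gauss valuation of
$\Qbar_p(S)$ for which $T$ is integral.

\smallskip
\emph{Step 4: the action of $W$.} An element $\zeta\in\mu_M$ fixes $S$ and sends
$T$ to $\zeta T+(\zeta-1)/\lambda$. So the stabilizer of $\nu$ in $\mu_M$ is
$\mu_p$, and $\zeta_p$ acts on $Z$ by $T\mapsto T+1$. The representation of
$\mu_p$ on $H^1(Z)$ has dimension $p-1$, rational traces and no invariants, so it
contains every non-trivial character. Therefore the part
\[
H=\Ind_{\mu_p}^{\mu_M}H^1(Z)
\]
of \eqref{eq:stable} coming from the translates of $\nu$ contains the
tautological character of $\mu_M$.

An element $\sigma\in W$ commutes with $\mu_M$ and acts trivially on
$\overline{\F}_p$. It fixes $x$, $y$, $x_1$, $\lambda$ and $\pi$, and it
multiplies $y_1$ by $\kappa(\sigma)$. Thus it acts on $S$ and $T$, and so on $Z$
and its translates, exactly as the element $\kappa(\sigma)^{-1}$ of $\mu_p$ does.
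Passing to the tautological eigenspace of $H$, we find that $\kappa$ or
$\kappa^{-1}$ is a constituent of $V_{P+Q}|_W$. By \eqref{eq:tau}, both are.

These two characters have order $p$, so they remain distinct modulo $\ell$, and
by \eqref{eq:tau} neither reduction extends to a character of $D$. Hence
$\overline V_{P+Q,\ell}$ is irreducible on $D$. Finally
$D\subset\Gal_{F_{Np^k}}$, because $p\equiv1\pmod N$.
\end{proof}

\section{Modularity}\label{sec:mod}

We need a single lifting theorem. It is due to Kisin \cite{Kisin}, Gee, and
Barnet-Lamb--Gee--Geraghty, and is contained in \cite[Th\'eor\`eme~3.2.2]{BD}.
The extra hypothesis made there for $\ell=5$ is unnecessary when the determinant
is cyclotomic \cite[\S2]{FLS}.

\begin{theorem}\label{thm:lifting}
Let $K$ be totally real and $\ell$ odd. Let
$\rho:\Gal_K\to\mathrm{GL}_2(\Qbar_\ell)$ be continuous and unramified almost
everywhere, with cyclotomic determinant. Suppose that it is potentially
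semistable above $\ell$, with Hodge--Tate weights $\{0,1\}$ at every embedding.
If $\overline\rho$ is modular, and irreducible over $K(\zeta_\ell)$, then $\rho$
is modular.
\end{theorem}

\begin{corollary}\label{cor:step}
Let $P,P'$ be generic parameters of order dividing $M$, and let $\ell\mid M$ be
an odd prime such that $P-P'$ has $\ell$-power order. If $\overline V_{P,\ell}$
is irreducible over $F_M$, then $P$ is modular if and only if $P'$ is.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:cong} and~\ref{lem:twist}, $\overline\rho_P$ and
$\overline\rho_{P'}$ agree over $K_M$ up to a quadratic twist, and both are
irreducible over $F_M=K_M(\zeta_\ell)$. By Lemma~\ref{lem:basic} and
Theorem~\ref{thm:lifting}, if one of $\rho_P,\rho_{P'}$ is modular over $K_M$,
then so is the other. Conclude by solvable base change and descent.
\end{proof}

The two ends of \eqref{eq:chain} are handled by the usual argument for large
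primes.

\begin{lemma}\label{lem:large}
Let $P$ be an irreducible generic parameter of order $n$. For every large enough
prime $p\equiv1\pmod n$ and every $k\ge1$, the representation
$\overline V_{P,p}$ is irreducible over $F_{np^k}$.
\end{lemma}

\begin{proof}
For large $p$ it is irreducible over $F_n$, and $\C_P$ has good reduction at $p$.
The extension $F_{np^k}/F_n$ is cyclic. If the representation became reducible
over it, then by Clifford theory it would be induced from the quadratic
subextension. That subextension is ramified above $p$, so a generator of tame
inertia would have trace zero.

Now $p$ splits completely in $F_n$, and the determinant is cyclotomic. By
Raynaud's description of finite flat group schemes over $\Z_p$
\cite[Corollaire~3.4.4]{Raynaud}, the two characters of inertia are
$\{1,\omega_1\}$ or $\{\omega_2,\omega_2^p\}$, where $\omega_i$ is a fundamental
character of level $i$. Their ratio has order $p-1$ or $p+1$, so for $p\ge5$ its
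value on a generator is not $-1$.
\end{proof}

\begin{theorem}\label{thm:propagate}
Let $P_0$ be a base point, and let $P$ be a generic parameter such that $P-P_0$
has odd order. Then $P$ is modular.
\end{theorem}

\begin{proof}
Let $n$ and $n_0$ be the orders of $P$ and $P_0$. If $P$ is not irreducible, then
by Lemma~\ref{lem:basic} the representation $\rho_P$ is induced from an algebraic
Hecke character of the CM field $F_n$. It is then modular by automorphic
induction \cite[\S12]{JL}.

Otherwise put $N=nn_0$. Choose a prime $p\equiv1\pmod N$ at which $2t(t-1)$ is a
unit, and which is so large that Lemma~\ref{lem:large} applies to $P_0$ and to
$P$. Let $Q$ be given by Theorem~\ref{thm:wild}. Add to $P_0$ the primary
components of $P-P_0$ one at a time. This gives parameters $P_0,P_1,\dots,P_h=P$
of order dividing $N$, where $P_i-P_{i-1}$ has order a power of an odd prime
$\ell_i\mid N$.

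Corollary~\ref{cor:step} now applies to every link of \eqref{eq:chain}. For the
first and last links take $M=n_0p^k$ and $M=np^k$, and use Lemma~\ref{lem:large}.
For the others take $M=Np^k$ and use Theorem~\ref{thm:wild}. As $P_0$ is modular,
so is $P$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Remark~\ref{rem:norm} we must show that $P=(a,c)$ is modular. Using
\eqref{eq:swap}, and replacing $P$ by $-P$ if necessary, we may assume that the
$2$-primary component of $P$ is $(0,0)$, $(\frac12,0)$ or $(\frac14,0)$. A base
point with the same $2$-primary component is given by Proposition~\ref{prop:base}
in the first two cases, and by Proposition~\ref{prop:base4} below in the third.
Apply Theorem~\ref{thm:propagate}.
\end{proof}

\section{A special family}\label{sec:special}

The following base point is the one needed for the last row of the table, where
an exponent of \eqref{eq:GFE} equals $2$.

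\begin{proposition}\label{prop:base4}
At least one of $(\frac14,0)$ and $(\frac14,\frac13)$ is a base point.
\end{proposition}

\begin{proof}
On the curve $y^4=u$ put $\xi=y^2+y^{-2}$ and $\eta=\xi(y+y^{-1})(v-1)/(v+1)$. By
\eqref{eq:uv} this gives a map to
\[
E:\ \eta^2=(\xi+2)(\xi^2-4t),\qquad j(E)=\frac{64(1+3t)^3}{t(1-t)^2}.
\]
The automorphism $y\mapsto-y$ induces $-1$ on $E$, so the condition on
eigenspaces in Lemma~\ref{lem:elliptic} holds.

On the curve $y^{12}=u^3v^4$ put $u_1=uv/y^3$ and $v_1=y^4/(uv)$, so that
$u_1^4=u$, $v_1^3=v$ and $u_1v_1=y$. By \eqref{eq:uv} the curve has the model
\[
(u_1^2+u_1^{-2})^2=t\,(v_1+v_1^{-1}+2)(v_1+v_1^{-1}-1)^2.
\]
The functions $\xi=(u_1^2+u_1^{-2})/(v_1+v_1^{-1}-1)$ and $\eta=u_1+u_1^{-1}$
give a map to
\[
E':\ \eta^2=\xi^3/t-3\xi+2,\qquad j(E')=\frac{1728\,t}{t-1}.
\]
Again $y\mapsto-y$ induces $-1$. The map is also invariant under
$v_1\mapsto v_1^{-1}$. This involution and $\mu_3$ generate a group of order $6$,
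and the quotient by that group is the $u_1$-line. The $\mu_3$-average of a class
coming from $E'$ is invariant under the whole group, hence zero. So the condition
on eigenspaces holds for $E'$ too.

If $\End_{F_{12}}(E')=\Z$, then $(\frac14,\frac13)$ is a base point. Otherwise
$E'$ has complex multiplication by $\Q(i)$ or $\Q(\sqrt{-3})$. Since $j(E')$ is
rational and different from $0$ and $1728$, it is one of
\[
2^33^311^3,\qquad2^43^35^3,\qquad-2^{15}\cdot3\cdot5^3.
\]
Then $t=j(E')/(j(E')-1728)$ has positive valuation at $11$ or at $5$, and $j(E)$
is not integral there. So $E$ has no complex multiplication, and $(\frac14,0)$ is
a base point.
\end{proof}

\end{document}
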